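\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\wt}{\widetilde}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}

\title{A universal circumradius gap for\\ convex subsets of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $B$ be a spherical building with its CAT(1) metric and let $C\subset B$
be a non-empty closed convex subset. One calls $C$ a {\it subbuilding} if
each of its points has an antipode in $C$.

In a round sphere, a closed convex set is a great subsphere or lies in a
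hemisphere centred at one of its points. Its circumradius is therefore equal
to $\pi$ or bounded away from $\pi$. Leeb and Ramos-Cuevas call this the {\it
circumradius gap phenomenon} (\cite{LR}). The problem of extending it to
buildings goes back to Kleiner and Leeb, who asked whether it holds there with
the same constant $\pi/2$ (\cite[Question 1.5]{KL2}). Their question is a
metric form of the Centre Conjecture of Tits, which was proved for
subcomplexes of thick buildings in \cite{MT}, \cite{LR} and \cite{RC1}.

The bound $\pi/2$ has been obtained for several special classes. It holds if
$\dim C\le 1$, or if $C$ contains a sphere of dimension $\dim C-1$
(Balser-Lytchak, \cite{BL2}). It also holds for subcomplexes in type $A_n$,
for top-dimensional subcomplexes in type $D_n$ and for many fixed point sets
of isometries (Ramos-Cuevas, \cite{RC2}). For a general $C$ which is not a
subbuilding, Balser and Lytchak proved that the circumradius is less than
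$\pi$ (\cite[Theorem 1.1]{BL2}). The margin in their proof is the radius of a
ball of regular points of $C$, which can be arbitrarily small.

We prove here that the gap exists in complete generality. Its size can be
bounded below independently of $C$, of the Weyl group and of the dimension.

\medskip
\noindent{\bf Theorem \ref{main}} {\it A non-empty closed convex subset of a
spherical building is a subbuilding, or is contained in the closed ball of
radius $59\pi/60$ about one of its points.}

\medskip
The number $60$ is twice the Coxeter number of $E_8$ and of $H_4$. When the
exceptional reflection groups do not intervene, the constant improves.

\medskip
\noindent{\bf Theorem \ref{classical}} {\it Suppose that all irreducible
factors of the Weyl group of $B$ are of type $A$, $B$, $D$ or dihedral, and
that $\dim C=\dim B$. Then $C$ is a subbuilding, or is contained in the closed
ball of radius $7\pi/8$ about one of its points.}

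\medskip
Thus a convex set in which every point has an antipode up to an error of less
than three degrees has exact antipodes. It follows that a closed convex set at
Hausdorff distance less than $\pi/120$ from a subbuilding is a subbuilding.
It also follows that every $C$ which is not a subbuilding can be contracted to
a point through $20$-Lipschitz maps. We do not determine the best constant. In
particular our theorems do not decide the question of Kleiner and Leeb with
the value $\pi/2$, nor the associated fixed point problem (cf.\ \cite{BL1},
\cite{BMR}).

Let us compare the method with earlier ones. The approach of \cite{BMR} and
\cite{RC2}, modelled on the work of Kempf and Rousseau (\cite{Ke},
\cite{Ro}), is to construct a non-negative concave function on the cone $K$
over $C$ and then to optimise it. We use a whole family of concave functions
which may change sign, and we optimise for the partial order
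\[
y\preceq y' \iff \ip{x}{y}\le\ip{x}{y'}\ \mbox{ for all } x\in K .
\]
If the circumradius exceeds $\pi-\varepsilon$, the maximal elements come
within angle $\varepsilon$ of every point of $K$. On the other hand, they
behave like a subcomplex for a finite reflection group attached to $K$. This
brings a lattice into a problem which has no integral structure at the outset.
In the classical types, the centre of the required ball is a shortest lattice
point having no opposite in $K$.

The paper is arranged as follows. After fixing notation in \S2, we prove two
lemmas on addition in $K$ in \S3. In \S4 we define the reflection group of
$K$ and obtain the concave functions. The maximal elements are studied in \S5.
In \S6 we find a point which is far from being opposite to any of them. This
is the only step that uses the classification of finite reflection groups. The
theorems and their corollaries are proved in \S7.

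\bigskip
\noindent{\large\bf Contents}
\begin{enumerate}
\item Introduction
\item Notations and Conventions
\item Sums and opposites
\item The reflection group of a convex cone
\item Maximal points
\item Choice of the centre
\item The gap theorem
\end{enumerate}

\section{Notations and Conventions}

Our references for buildings are \cite[\S3]{KL1} and \cite{AB}. The following
notations and standard facts are used throughout.

{\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $W$ is a finite reflection group of a Euclidean space $V$, possibly with
non-zero fixed vectors. $B$ is a spherical building with Weyl group $W$, not
necessarily thick or locally finite, and $d$ is its metric. A subset of $B$ is
{\it convex} if it contains the segment between any two of its points at
distance less than $\pi$.

\item $X$ is the Euclidean cone over $B$, with apex $0$, and $B$ is identified
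with its unit sphere. It is a complete CAT(0) space. Apartments and chambers
of $X$ are the cones over those of $B$. Chambers and faces are closed. Any two
chambers lie in a common apartment.

\item Each apartment $A$ has {\it charts} $A\to V$. These are isometries
preserving $0$, and they form one $W$-orbit. Two charts differ on their common
domain by an element of $W$. A chamber of $V$ meets each $W$-orbit once.

\item For $x,y\in X$ and $t\ge0$, we compute $|x|$, $tx$, $x+y$, $\ip xy$ and
the angle $\angle(x,y)$ in an apartment containing $x$ and $y$. They are
determined by the metric, so the choice of apartment is irrelevant. For
instance $\frac12(x+y)$ is the midpoint of $x$ and $y$. Addition is not
associative in general. On $B$ we have $\angle=d$.

\item Let $c$ be a chamber and $\iota:c\to V$ the restriction of a chart. The
associated {\it retraction} $\rho:X\to V$ coincides, on each apartment
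containing $c$, with the chart extending $\iota$. It is $1$-Lipschitz, it
preserves norms, and
\begin{equation}\label{ret}
\ip xy=\ip{\rho x}{\rho y},\qquad \rho(x+y)=\rho x+\rho y
\qquad (x\in X,\ y\in c).
\end{equation}

\item Let $m,m'$ be non-zero with $m+m'=0$, and let $A$ be an apartment
containing $m$. Then some apartment contains $m'$ together with a
neighbourhood of $m$ in $A$ (\cite[Lemma 3.6.1, Proposition 3.9.1]{KL1}).

\item A family of non-empty bounded closed convex subsets of $X$ which is
totally ordered by inclusion has non-empty intersection
(\cite[Theorem 14]{Mo}).

\item $C\subset B$ is non-empty, closed and convex, and $K\subset X$ is the
cone over $C$. Thus $K$ is closed, and stable under addition and under
multiplication by non-negative scalars. A point $x\in K$ is {\it opposed} if
$x+x'=0$ for some $x'\in K$, and {\it unopposed} otherwise. Note that $0$ is
opposed.

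\item By definition, $C$ is a subbuilding when all points of $K$ are opposed.
By \cite[Theorem 1.1]{BL2}, it is equivalent to ask that $C$ be itself a
spherical building, or that it be non-contractible.
\end{enumerate}}

\section{Sums and opposites}

\begin{lemma}\label{super}
For $x,y,z\in X$ one has $\ip{z}{x+y}\ge\ip zx+\ip zy$. Hence $\ip z\cdot$ is
concave on $X$.
\end{lemma}

\pf Let $m=\frac12(x+y)$ and write $d_X$ for the metric of $X$. The CAT(0)
inequality reads
\[
d_X(z,m)^2\le\tfrac12d_X(z,x)^2+\tfrac12d_X(z,y)^2-\tfrac14d_X(x,y)^2 .
\]
It is an equality for $z=0$, since $0,x,y$ lie in an apartment. Subtract this
equality and use $d_X(z,p)^2=|z|^2+|p|^2-2\ip zp$. Q.E.D.

\medskip
The next lemma is a version, for arbitrary convex sets, of
\cite[Lemma 4.4]{RC1}.

\begin{lemma}\label{ideal}
If $x\in K$ is unopposed and $y\in K$, then $x+y$ is unopposed.
\end{lemma}

\pf Put $m=x+y$ and suppose that $m+m'=0$ with $m'\in K$. We have $m\ne0$
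because $x$ is unopposed. Let $A$ be an apartment containing $x$ and $y$. By
(vi) there is an apartment $A'$ containing $m'$ and a neighbourhood of $m$ in
$A$. For small $t>0$ the point $p=(1-t)x+y$ of $K$ lies in $A\cap A'$.

Set $x'=p+m'\in K$. Computing in $A'$, we get $x'+m=p$ and
$|x'|=d_X(p,m)=t|x|$. By Lemma \ref{super},
\[
\ip x{x'}\le\ip xp-\ip xm=-t|x|^2 .
\]
Therefore $x+t^{-1}x'=0$, a contradiction. Q.E.D.

\section{The reflection group of a convex cone}

In this section we attach to $K$ a Euclidean space $E$ and a finite reflection
group of $E$. The construction imitates that of the induced Weyl group of a
singular sphere (\cite[\S2.2]{LR}).

\subsection{\it Types}

Let $n$ be the largest dimension of the convex sets $K\cap c$, where $c$ runs
over the chambers. Call $c$ {\it full} if $\dim(K\cap c)=n$.

Suppose that an apartment $A$ contains a full chamber. The convex set
$K\cap A$ is the finite union of the closed sets $K\cap c$ with $c\subset A$,
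so it has dimension $n$. The pieces of smaller dimension are nowhere dense in
it. Hence $K\cap A$ is covered by full chambers. In particular, {\it every
point of $K$ lies in a full chamber}.

Fix a full chamber $c_0$ and a retraction $\rho_0$ associated to it. Let
$E\subset V$ be the $n$-dimensional subspace spanned by $\rho_0(K\cap c_0)$.
The preceding paragraph, applied to the apartments containing $c_0$, shows
that $\rho_0(K)\subset E$. For any full chamber $c$, let $\rho_c$ be the
retraction associated to $c$ and $\rho_0|_c$. Then $\rho_c(K\cap c)$ spans
$E$, and for the same reason as before $\rho_c(K)\subset E$.

\begin{defn}\rm
Let $G$ be the finite group $\{w|_E : w\in W,\ wE=E\}$. The {\it reflection
group of $K$} is the normal subgroup $W_K\subset G$ generated by the
reflections of $E$ which belong to $G$.
\end{defn}

\begin{lemma}\label{type}
Let $c,c',c''$ be full chambers.
\begin{enumerate}
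\item There is $g\in G$ such that $\rho_c=g\rho_{c'}$ on $K\cap c''$.
\item The set $\rho_c(K\cap c)$ lies in a unique chamber $\Delta_c\subset E$
of $W_K$.
\end{enumerate}
\end{lemma}

\pf On $c''$ both retractions are restrictions of charts, so they differ by
some $w\in W$. Both map $K\cap c''$ onto a spanning subset of $E$. Hence
$wE=E$, which proves (1). No two distinct points of $\rho_c(c)$ are conjugate
under $W$. So no mirror of $W_K$ meets the interior of the convex set
$\rho_c(K\cap c)\subset E$, and (2) follows. Q.E.D.

\medskip
By (1), the $G$-orbit of $\rho_cx$ depends only on $x\in K$. We call it the
{\it type} of $x$.

There is an orthogonal decomposition $E=E_0\oplus E_1\oplus\cdots\oplus E_s$,
where $E_0$ is fixed by $W_K$ and $E_1,\dots,E_s$ carry the irreducible factors
of $W_K$. We call $E_1,\dots,E_s$ the {\it components}. A chamber of $W_K$ is
the product of $E_0$ and of a simplicial cone in each component. A non-zero
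vector on an extremal ray of one of these simplicial cones is called a {\it
vertex}. The {\it carrier} of $v\in E$ is the smallest face of a chamber of
$W_K$ which contains $v$. The group $G$ permutes the components, the faces and
the vertices.

\subsection{\it Concave functions}

The following proposition rests on the familiar fact that a retraction folds
geodesics in one direction only (cf.\ \cite{KM}). What matters for us is that
inside $K$ all the folds are reflections of $W_K$.

\begin{prop}\label{concave}
Let $c$ be a full chamber and $v\in\Delta_c$. Then the function
$\varphi_v(x)=\ip{\rho_cx}{v}$ is concave on $K$.
\end{prop}

\pf Any two points of $K$ lie in an apartment $A$ which contains a full
chamber $c'$. Identify $K\cap A$, by means of $\rho_{c'}$, with an
$n$-dimensional convex cone $P\subset E$. The walls of $V$ not containing $E$
meet $E$ in finitely many hyperplanes, and these cut $P$ into $n$-dimensional
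cells. Each cell lies in a full chamber. By Lemma \ref{type}, $\rho_c$
coincides on each cell with an element of $G$.

So for every $v\in E$ the function $\varphi_v$ is continuous on $P$ and linear
on the cells. A generic segment in $P$ crosses the hyperplanes one at a time.
Hence $\varphi_v$ is concave on $P$ if and only if it is concave across each
facet shared by two cells.

Let $P_1,P_2$ be two such cells and let $g_1,g_2\in G$ be the corresponding
elements. Let $\nu$ be the unit normal of the common facet which points into
$P_2$. Since $g_1=g_2$ on $\nu^\perp$, we have $g_2\nu=\pm g_1\nu$. If the sign
is $+$, there is no condition. Otherwise $g_2g_1^{-1}$ is the reflection in
$\beta^\perp$, where $\beta=g_1\nu$, and so $\beta^\perp$ is a mirror of $W_K$.
In this case
\[
\ip{g_2p}{v}-\ip{g_1p}{v}=-2\ip p\nu\ip\beta v\qquad(p\in E),
\]
and $\varphi_v$ is concave across the facet exactly when $\ip\beta v\ge0$.

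If $v=\rho_cy$ with $y\in K\cap c$, then $\varphi_v=\ip\cdot y$ by (\ref{ret}),
and this function is concave by Lemma \ref{super}. Thus $\ip\beta\cdot\ge0$ on
an $n$-dimensional subset of $\Delta_c$. As $\beta^\perp$ is a mirror, the
inequality holds on the whole of $\Delta_c$. Q.E.D.

\medskip
The optimisation argument of Kempf and Rousseau now gives the following.

\begin{cor}\label{dominate}
For $v\in\Delta_c$ there is $w\in K$ such that $\ip xw\ge\ip{\rho_cx}{v}$ for
all $x\in K$.
\end{cor}

\pf The function $f(x)=\frac12|x|^2-\varphi_v(x)$ is continuous and convex on
$K$. Since $|\varphi_v(x)|\le|v||x|$, it is bounded below and its sublevel sets
are bounded. By (vii) it attains its minimum at some $w$. The function
$\varphi_v$ is concave and positively homogeneous. So for $x\in K$ and $t>0$,
\[
0\le f(w+tx)-f(w)\le t\ip xw+\tfrac12t^2|x|^2-t\varphi_v(x).
\]
Divide by $t$ and let $t$ tend to $0$. Q.E.D.

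\section{Maximal points}

\begin{defn}\rm
For $y,y'\in K$ write $y\preceq y'$ if $\ip xy\le\ip x{y'}$ for all $x\in K$.
A point of $K$ is called {\it maximal} if it is maximal for this relation.
\end{defn}

This is a partial order. Indeed, if $y\preceq y'\preceq y$, then
$|y|^2=\ip y{y'}=|y'|^2$ and so $y=y'$.

\subsection{\it Existence and density}

\begin{prop}\label{dense}
Let $0<\varepsilon<\pi/2$. Suppose that every point of $C$ is at distance at
least $\pi-\varepsilon$ from some point of $C$. Let $y\in K$ be non-zero. Then
there is a maximal point $y'\succeq y$. It is non-zero and satisfies
$\angle(y,y')\le\varepsilon$. If $y$ is unopposed, then so is $y'$.
\end{prop}

\pf Let $y'\succeq y$ be arbitrary. Then $\ip y{y'}\ge|y|^2$, whence
$|y'|\ge|y|$. Choose $x\in C$ with $\angle(x,y')\ge\pi-\varepsilon$. Then
\[
-|y|\le\ip xy\le\ip x{y'}\le-|y'|\cos\varepsilon .
\]
Hence $|y'|\le|y|/\cos\varepsilon$ and
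$\ip y{y'}\ge|y|^2\ge|y||y'|\cos\varepsilon$. The latter inequality says that
$\angle(y,y')\le\varepsilon$. If $z\in K$ and $z+y'=0$, then
$\ip zy\le\ip z{y'}=-|z||y'|\le-|z||y|$, and so $y$ is opposed.

For each $y'\succeq y$ the set $\{y''\in K:y''\succeq y'\}$ is non-empty and
closed. It is convex by Lemma \ref{super}, and bounded by the above. By (vii),
every chain of points above $y$ has an upper bound. Zorn's lemma gives a
maximal point above $y$. Q.E.D.

\subsection{\it Lifting the carrier}

The next proposition is the main step. It shows that the whole carrier of a
maximal point is realised inside $K$.

\begin{prop}\label{lift}
Let $y$ be maximal, let $c$ be a full chamber containing $y$, and let $\sigma$
be the carrier of $\rho_cy$. For every $v\in\sigma$ there is a maximal point
$\wt v\in K$ such that
\begin{equation}\label{lifteq}
\rho_c\wt v=v\qquad\mbox{and}\qquad
\ip x{\wt v}=\ip{\rho_cx}{v}\quad\mbox{for all }x\in K .
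\end{equation}
\end{prop}

\pf The vector $\rho_cy$ lies in the relative interior of $\sigma$, and
$\sigma\subset\Delta_c$. The assertion is unchanged when $v$ is multiplied by a
positive number. So we may assume that $v'=\rho_cy-v$ belongs to $\sigma$. Let
$w,w'\in K$ be any points satisfying the conclusion of Corollary
\ref{dominate} for $v,v'$ respectively. By Lemma \ref{super} and (\ref{ret}),
for all $x\in K$,
\[
\ip x{w+w'}\ \ge\ \ip xw+\ip x{w'}\ \ge\ \ip{\rho_cx}{v}+\ip{\rho_cx}{v'}
\ =\ \ip xy .
\]
Since $y$ is maximal, $w+w'=y$ and equality holds throughout. In particular
$\ip xw=\ip{\rho_cx}{v}$ for all $x\in K$.

Any point $w_1\succeq w$ could have been used in place of $w$. It therefore
satisfies the same identity, and so $w_1=w$. Thus $w$ is maximal. Finally, for
$x\in K\cap c$ we have $\ip{\rho_cx}{\rho_cw}=\ip xw=\ip{\rho_cx}{v}$. These
vectors $\rho_cx$ span $E$, so $\rho_cw=v$. We take $\wt v=w$. Q.E.D.

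\begin{cor}\label{vertex}
If $K$ has an unopposed maximal point, then it has an unopposed point whose
type consists of vertices.
\end{cor}

\pf The dimension of the carrier of $\rho_cy$ depends only on the type of $y$.
Choose an unopposed maximal point $y$ for which it is least, and let $c,\sigma$
be as in Proposition \ref{lift}.

Suppose that $\sigma=E_0$. Then $v=-\rho_cy$ lies in $\sigma$, and
$\rho_c(y+\wt v)=0$ by (\ref{ret}). This gives $y+\wt v=0$, which is
impossible. We can therefore write $\rho_cy=\omega+v$, where $\omega$ is a
vertex and $v$ lies in a proper face of $\sigma$.

By the choice of $y$, the maximal point $\wt v$ is opposed. Let $z\in K$
satisfy $z+\wt v=0$. Then $|\rho_cz|=|v|$ and
$\ip{\rho_cz}{v}=\ip z{\wt v}=-|v|^2$, so that $\rho_cz=-v$. The point $y+z$ is
unopposed by Lemma \ref{ideal}, and $\rho_c(y+z)=\omega$. Q.E.D.

\section{Choice of the centre}

\subsection{\it Two lemmas on reflection groups}

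In this subsection $F$ is a Euclidean space with an irreducible finite
reflection group, of Coxeter number $h$.

\begin{lemma}\label{altitude}
Let $b\in F$ be a vertex and $\tau$ a face not containing $b$. Then
$\angle(b,v)\ge\pi/h$ for all non-zero $v\in\tau$.
\end{lemma}

\pf Choose a chamber $\Delta$ containing $b+tv$ for all small $t\ge0$. Let
$\alpha_1,\dots,\alpha_r$ be its inward unit normals and
$\omega_1,\dots,\omega_r$ the dual basis. We may suppose that $b=\omega_1$.
Then $\ip{\alpha_i}v\ge0$ for $i>1$. If also $\ip{\alpha_1}v>0$, then the
carrier of $v$ contains $b$, and hence so does $\tau$. Therefore
$\ip{\alpha_1}v\le0$, and $\angle(b,v)$ is at least the angle
$\arcsin(1/|\omega_1|)$ between $b$ and $\alpha_1^\perp$.

Write the Gram matrix of the $\alpha_i$ as $I-M$. The symmetric matrix $M$ has
norm $\cos(\pi/h)$ (\cite[\S3.17]{Hu}). The Coxeter graph is a tree, so the odd
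powers of $M$ have zero diagonal. Hence
\[
|\omega_1|^2=\big((I-M)^{-1}\big)_{11}=\sum_{k\ge0}(M^{2k})_{11}
\le\frac1{\sin^2(\pi/h)} .
\]
Q.E.D.

\medskip
This estimate deteriorates in the infinite families. For the classical ones we
use a lattice $\Lambda\subset F$ instead. In types $B_r$ ($r\ge3$) and $D_r$
($r\ge4$), take $\Lambda=\Z^r\subset\R^r$. In type $A_r$, realise $F$ as the
hyperplane of $\R^{r+1}$ orthogonal to ${\bf 1}=(1,\dots,1)$, and let $\Lambda$
be the orthogonal projection of $\Z^{r+1}$.

Every vertex has a positive multiple in $\Lambda$. Except in type $D_4$, the
lattice is preserved by every linear isometry normalising the reflection group.
Indeed, such an isometry is a signed permutation in types $B$ and $D$, and plus
or minus a permutation in type $A$.

\begin{lemma}\label{round}
For every $p\in F$, one of the points of $\Lambda$ nearest to $p$ lies in the
carrier of $p$.
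\end{lemma}

\pf The carrier is the intersection of the closed half-spaces which contain
$p$ and are bounded by mirrors. Let $q:\R\to\Z$ be rounding to the nearest
integer, with ties broken towards $0$. This function is odd and
non-decreasing. Applied to the coordinates, it preserves all inequalities
$\pm p_i\ge\pm p_j$ and $\pm p_i\ge0$. This settles types $B$ and $D$.

In type $A$, the distance from $p$ to $\Lambda$ is the minimum over $t\in[0,1]$
of the distance from $p+t{\bf 1}$ to $\Z^{r+1}$. Take a minimising $t$, apply
$q$ to the coordinates of $p+t{\bf 1}$, and project to $F$. The result is a
nearest point of $\Lambda$, and all inequalities $p_i\ge p_j$ are preserved.
Q.E.D.

\subsection{\it The distance to the maximal points}

Suppose that $K$ has an unopposed point $u_0$ whose type contains a vertex
$\omega$. Let $F$ be the component containing $\omega$. We put $\delta=\pi/4$
in each of the following two cases:
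\begin{enumerate}
\item[(a)] $\dim F=2$;
\item[(b)] $F$ is of type $A$, $B$ or $D$, $\dim F\neq2$, and the stabiliser
of $F$ in $G$ preserves $\Lambda$.
\end{enumerate}
Otherwise we put $\delta=\pi/h$ and speak of case (c). In case (c) the type of
$F$ is one of $D_4,F_4,E_6,E_7,E_8,H_3,H_4$, with $h=6,12,12,18,30,10,30$
respectively. Thus $\delta\ge\pi/30$ in all cases.

\begin{prop}\label{centre}
There is a non-zero $u\in K$ such that $\angle(u,y)\le\pi-\delta$ for every
non-zero maximal point $y$.
\end{prop}

\pf Call a non-zero point of $K$ {\it pure} if its type meets $F$. Let $x,x'$
be pure with $\ip x{x'}\ne0$, and let $c'$ be a full chamber containing $x$.
Distinct components are orthogonal, so (\ref{ret}) shows that
\begin{equation}\label{same}
\rho_{c'}x\ \mbox{ and }\ \rho_{c'}x'\ \mbox{ lie in the same component.}
\end{equation}
In particular, all non-zero points $sx+tx'$ with $s,t\ge0$ are pure.

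In each case we shall choose $u$ pure and unopposed. Given a maximal point $y$,
let $c,\sigma$ be as in Proposition \ref{lift}. Put $b=-\rho_cu$. It lies in a
component $F'=gF$ with $g\in G$. Let $\tau=\sigma\cap F'$. The orthogonal
projection of $\rho_cy$ to $F'$ belongs to $\tau$ and has norm at most $|y|$.
Since $\ip uy=-\ip b{\rho_cy}$, it is enough to prove that
\begin{equation}\label{goal}
\ip bv\le|b||v|\cos\delta\qquad\mbox{for all }v\in\tau .
\end{equation}
By (\ref{lifteq}), every non-zero $v\in\tau$ has a pure lift $\wt v\in K$, and
$\ip u{\wt v}=-\ip bv$.

\medskip
{\it Case} (a). Consider the geodesic segments in $C$, of length between $0$
and $\pi$, which consist of pure points and have an unopposed midpoint. The
point $u_0/|u_0|$ is one of them. Let $L$ be the supremum of their lengths.
Choose such a segment $[a_1,a_2]$ of length $\ell>L-\pi/4$, and let $u$ be its
midpoint. We claim that $d(u,w)\le3\pi/4$ for every pure $w\in C$. Applied to
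$w=\wt v/|v|$, this gives (\ref{goal}).

Suppose that $d(u,w)>3\pi/4$. Since $u$ is unopposed, $d(u,w)<\pi$, and the
segment $[u,w]$ consists of pure points. If $\ell>0$, take $a_i'\ne u$ on
$[u,a_i]$ so close to $u$ that $d(u,a_i')<\pi/2$ and every chamber containing
$a_i'$ contains $u$. Let $c'$ be a full chamber containing $a_i'$. By
(\ref{same}), the images of $u,a_i',w$ under $\rho_{c'}$ lie in one plane. The
map $\rho_{c'}$ is a chart on an apartment containing these three points. Hence
the angle at $u$ between $[u,a_i]$ and $[u,w]$ is $0$ or $\pi$. It cannot be
$0$ for both values of $i$, and we may assume that it is $\pi$ for $i=1$.

Thus $\gamma=[a_1,u]\cup[u,w]$ is a local geodesic, and this is also true when
$\ell=0$. Its interior points are unopposed by Lemma \ref{ideal}. Its length is
\[
\ell'=\ell/2+d(u,w)>\ell/2+3\pi/4\ge\ell+\pi/4>L .
\]
In a CAT(1) space, local geodesics of length at most $\pi$ are geodesics
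(\cite[II.1.4]{BH}). If $\ell'>\pi$, some interior point of $\gamma$ is
therefore antipodal to $w$, which is impossible. If $\ell'\le\pi$, then
$\gamma$ contradicts the definition of $L$. This proves the claim.

\medskip
{\it Case} (b). Each component $gF$ carries a well defined lattice $g\Lambda$.
Write $\Lambda'$ for the lattice of $F'$. Call a pure point {\it integral} if
its type meets $\Lambda$. A multiple of $u_0$ is integral and unopposed. Let
$u$ be an integral unopposed point of least norm. Then $b\in\Lambda'$.

Let $v\in\tau\cap\Lambda'$ with $\ip bv\ne0$. The point $u+\wt v$ is unopposed
by Lemma \ref{ideal}. It is integral by (\ref{same}) and (\ref{ret}). Hence
$|u+\wt v|\ge|u|$, that is,
\begin{equation}\label{voronoi}
2\ip bv\le|v|^2 .
\end{equation}
This inequality is trivial when $\ip bv=0$, so it holds on all of
$\tau\cap\Lambda'$.

Let $p$ be the point of the cone $\tau$ nearest to $b$. Then $b-p$ is
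orthogonal to the carrier of $p$, and $\ip{b-p}v\le0$ for all $v\in\tau$. By
Lemma \ref{round}, this carrier contains a point $\lambda$ of $\Lambda'$
nearest to $p$. By (\ref{voronoi}),
$2\ip p\lambda=2\ip b\lambda\le|\lambda|^2$. Since $b\in\Lambda'$, we obtain
\[
|p|\le|p-\lambda|\le|p-b| .
\]
As $|b|^2=|p|^2+|b-p|^2$, it follows that $|p|\le|b|/\sqrt2$. Therefore
$\ip bv\le\ip pv\le|b||v|/\sqrt2$ for all $v\in\tau$, which is (\ref{goal}).

\medskip
{\it Case} (c). Take $u=u_0$, so that $b$ is a vertex. If $b$ belonged to
$\tau$, we would have $|\wt b|=|u|$ and $\ip u{\wt b}=-|u|^2$, and $u$ would be
opposed. Hence $b\notin\tau$, and (\ref{goal}) follows from Lemma
\ref{altitude}. Q.E.D.

\section{The gap theorem}

\begin{theorem}\label{main}
A non-empty closed convex subset $C$ of a spherical building is a subbuilding,
or is contained in the closed ball of radius $59\pi/60$ about one of its
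points.
\end{theorem}

\pf Put $\varepsilon=\pi/60$ and suppose that both alternatives fail. Then $K$
has an unopposed point, and every point of $C$ is at distance greater than
$\pi-\varepsilon$ from some point of $C$.

By Proposition \ref{dense}, $K$ has an unopposed maximal point. By Corollary
\ref{vertex} we may apply Proposition \ref{centre}. It gives a point $u$, which
we scale to lie in $C$, and a number $\delta\ge2\varepsilon$. Choose $x\in C$
with $d(u,x)>\pi-\varepsilon$. By Proposition \ref{dense} again, there is a
non-zero maximal point $y$ with $\angle(x,y)\le\varepsilon$. Then
\[
\pi-\varepsilon<d(u,x)\le\angle(u,y)+\angle(y,x)\le\pi-\delta+\varepsilon
\le\pi-\varepsilon ,
\]
a contradiction. Q.E.D.

\begin{theorem}\label{classical}
Suppose that all irreducible factors of $W$ are of type $A$, $B$, $D$ or
dihedral, and that $\dim C=\dim B$. Then $C$ is a subbuilding, or is contained
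in the closed ball of radius $7\pi/8$ about one of its points.
\end{theorem}

\pf Here $E=V$ and $G=W_K=W$. So the lattice $\Lambda$ is invariant in type
$D_4$ as well, and only cases (a) and (b) occur. Thus $\delta=\pi/4$, and the
preceding proof applies with $\varepsilon=\pi/8$. Q.E.D.

\begin{rem}\rm
There is no such gap for CAT(1) spaces in general, even for compact ones
without antipodes. Take the all-right spherical simplex with $N$ vertices and
multiply its metric by $t\in(1,2)$. The result is a CAT(1) space of diameter
$t\pi/2<\pi$. Its circumradius is $t\arccos(N^{-1/2})$, which tends to $\pi$ as
$t\to2$ and $N\to\infty$.
\end{rem}

\subsection{\it Some consequences}

The first corollary applies in particular to closed convex cones in the vector
building of a reductive group, of any rank and over any field.

\begin{cor}
Suppose that for every $y\in K$ there is $x\in K$ with $|x+y|\le|y|/20$. Then
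for every $y\in K$ there is $x\in K$ with $x+y=0$.
\end{cor}

\pf Otherwise, let $u\in C$ be the centre of a ball given by Theorem
\ref{main}. For all $x\in K$ we then have $|x+u|\ge\sin(\pi/60)>1/20$. Q.E.D.

\begin{cor}
A closed convex subset of $B$ at Hausdorff distance less than $\pi/120$ from a
subbuilding is a subbuilding.
\end{cor}

\pf By the triangle inequality, each of its points is at distance greater than
$\pi-\pi/60$ from another of its points. Q.E.D.

\begin{cor}
If $C$ is not a subbuilding, there is a homotopy $f_t:C\to C$, $0\le t\le1$,
from a constant map to the identity, such that every $f_t$ is $20$-Lipschitz.
\end{cor}

\pf Let $u$ be the centre of a ball given by Theorem \ref{main}, and let
$f_t(x)$ be the point of $[u,x]$ at distance $t\,d(u,x)$ from $u$. Choose $R$
with $59\pi/60<R<\pi$ and $1/\sin R\le20$. On a ball of radius $R$ in the round
$2$-sphere, the differential of the corresponding radial map has norm at most
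$1/\sin R$. By CAT(1) comparison,
\[
d(f_tx,f_ty)\le20\,d(x,y)\qquad\mbox{whenever } d(x,y)<R-59\pi/60 .
\]
Subdividing segments, we get the same inequality whenever $d(x,y)<\pi$. The
unopposed points are dense in $C$ by Lemma \ref{ideal}, so it extends to
antipodal pairs by continuity. Q.E.D.

\begin{thebibliography}{BMR}
\small
\bibitem[AB]{AB} P. Abramenko and K. S. Brown, {\it Buildings: Theory and
Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BL1]{BL1} A. Balser and A. Lytchak, Centers of convex subsets of
buildings, {\it Ann. Global Anal. Geom.} 28 (2005); arXiv:math/0410440.

\bibitem[BL2]{BL2} A. Balser and A. Lytchak, Building-like spaces, {\it J.
Math. Kyoto Univ.} 46 (2006); arXiv:math/0410437.

\bibitem[BMR]{BMR} M. Bate, B. Martin and G. R\"ohrle, The strong Centre
Conjecture: an invariant theory approach, {\it J. Algebra} 372 (2012);
arXiv:1005.3212.

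\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\it Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem[Hu]{Hu} J. E. Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem[KM]{KM} M. Kapovich and J. Millson, A path model for geodesics in
Euclidean buildings and its applications to representation theory, {\it Groups
Geom. Dyn.} 2 (2008).

\bibitem[Ke]{Ke} G. Kempf, Instability in invariant theory, {\it Ann. of
Math.} 108 (1978).

\bibitem[KL1]{KL1} B. Kleiner and B. Leeb, Rigidity of quasi-isometries for
symmetric spaces and Euclidean buildings, {\it Publ. Math. IH\'ES} 86 (1997).

\bibitem[KL2]{KL2} B. Kleiner and B. Leeb, Rigidity of invariant convex sets
in symmetric spaces, {\it Invent. Math.} 163 (2006).

\bibitem[LR]{LR} B. Leeb and C. Ramos-Cuevas, The Center Conjecture for
spherical buildings of types $F_4$ and $E_6$, {\it Geom. Funct. Anal.} 21
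(2011); arXiv:0905.0839.

\bibitem[Mo]{Mo} N. Monod, Superrigidity for irreducible lattices and
geometric splitting, {\it J. Amer. Math. Soc.} 19 (2006).

\bibitem[MT]{MT} B. M\"uhlherr and J. Tits, The center conjecture for
non-exceptional buildings, {\it J. Algebra} 300 (2006).

\bibitem[RC1]{RC1} C. Ramos-Cuevas, The Center Conjecture for thick spherical
buildings, {\it Geom. Dedicata} 166 (2013); arXiv:0909.2761.

\bibitem[RC2]{RC2} C. Ramos-Cuevas, Subcomplexes and fixed point sets of
isometries of spherical buildings, arXiv:1408.3017.

\bibitem[Ro]{Ro} G. Rousseau, Immeubles sph\'eriques et th\'eorie des
invariants, {\it C. R. Acad. Sci. Paris} 286 (1978).
\end{thebibliography}

\end{document}
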